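\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\ot{\otimes}
\def\et{\tilde{e}}
\def\ft{\tilde{f}}
\def\Et{\tilde{E}}
\def\Ft{\tilde{F}}
\def\ve{\varepsilon}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\wt{\mathrm{wt}}
\def\hw{\mathrm{hw}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}

\title{The $A^{(1)}_M$ automata as large scale limits of vertex models at arbitrary $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $A^{(1)}_M$ automaton, or generalized box-ball system, is a solvable vertex model at $q=0$.
It is shown to govern the vertex model at every $0<q<1$.
The unitary $R$ matrix of any two Kirillov--Reshetikhin modules of $U'_q(A^{(1)}_M)$ decays exponentially away from the combinatorial $R$ matrix, with constants independent of the modules.
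Consequently the vertex model follows the automaton for times polynomial in the capacities.
With boxes of capacity one and large carriers it does so for any fixed number of steps, up to a polylogarithmic error.
As $q\to1$, wave packets of the same model obey the nonautonomous discrete KP equation.
Crystallization and ultradiscretization thus become two paths to one limit, with $q=e^{-1/\ve}$.
\end{abstract}

\section{Introduction}

The box-ball system of Takahashi and Satsuma \cite{TS} can be reached from two sides.
It arises from a discrete soliton equation by {\em ultradiscretization} \cite{TTMS}, that is, by substituting $X=e^{-x/\ve}$ and letting $\ve\to+0$.
It is also a vertex model at $q=0$, where the $R$ matrix becomes a bijection $R_0$ of crystals \cite{K,KMN}.
Hatayama, Hikami, Inoue, Kuniba, Takagi and Tokihiro \cite{H} carried out both constructions for $M$ kinds of balls and arbitrary capacities of boxes and carriers.
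They ended by calling for a study of the relation between the two limits.

The automaton itself is now well understood \cite{KSY,IKT}, and $R_0$ is known to be the tropicalization of a birational map \cite{Y}.
Quantum versions of such maps have been studied as automorphisms of algebras \cite{FV,BS,ILP}.
These results compare formulas.
They do not say how far the vertex model at a given $q$ is from the automaton, and the theory of crystal bases describes only the limit $q\to0$ in a fixed module.
The closest analytic results that we know concern finite type.
Chapon and Chhaibi \cite{CC} united the crystal limit of a random walk on $U_q(sl_2)$ with a classical limit of infinite curvature.
Tropical limits for products of classical matrices were obtained in \cite{APS,ABGL}.
Clebsch--Gordan coefficients of $SU_q(n)$ with one fixed and one large highest weight were studied in \cite{BGN}.

We show that $q$ need not be small for the crystal to appear.
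For any two Kirillov--Reshetikhin (KR) modules of $U'_q(A^{(1)}_M)$, with spectral parameters on the unit circle, we prove
\begin{equation}\label{eq:main}
|\langle b'|R|b\rangle|\le C(1-q)^{-C}\,q^{\,c\,|b'-R_0(b)|}
\qquad\text{for all } 0<q<1 .
\end{equation}
Here $b,b'$ label Gelfand--Tsetlin vectors, and $C,c>0$ depend only on $M$.
At fixed $q$ the $R$ matrix therefore performs the combinatorial rule up to a bounded error, however large the modules are.

Section \ref{sec:def} fixes the setting.
In Section \ref{sec:R} we prove (\ref{eq:main}).
The idea is to perform the string parametrization of a crystal by an isometry of the module itself.
On the way we extend to all $q$ the theorem of Date, Jimbo and Miwa \cite{DJM} on the Robinson--Schensted correspondence.

In Section \ref{sec:auto} we pass from one vertex to the lattice.
If the capacities are of order $N$ and $q$ is fixed, the vertex model follows the automaton on a lattice of side $N^\gamma$ for any $\gamma<1/3$.
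We also treat boxes of capacity one, the setting of the original box-ball system.

In Section \ref{sec:kp} we find the nonautonomous discrete KP (ndKP) equation of \cite{H} in the same vertex model.
Put $q=e^{-1/\ve}$ and let $N$ be the size of the data.
The model follows the automaton whenever $N\gg\ve\log(2+\ve)$, and its wave packets follow the ndKP equation when $N$ and $\ve$ tend to infinity with a fixed ratio.
Crystallization makes $N/\ve$ large by letting $\ve\to0$.
Ultradiscretization does so after the classical limit has been taken.

Section \ref{sec:sum} is a summary, and three appendices supply the proofs of technical statements.

\section{Vertex models and crystals}\label{sec:def}

\subsection{Unitary modules}

Put $n=M+1$, and read letters and Dynkin nodes modulo $n$.
Let $q=e^{-1/\ve}\in(0,1)$, $[a]=(q^a-q^{-a})/(q-q^{-1})$ and $\{a\}=1-q^{2a}$.
We use generators of $U'_q(A^{(1)}_M)$ with $[E_i,F_j]=\delta_{ij}[H_i]$ and
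\[
\Delta E_i=E_i\ot q^{-H_i/2}+q^{H_i/2}\ot E_i,\qquad
\Delta F_i=F_i\ot q^{-H_i/2}+q^{H_i/2}\ot F_i .
\]
Weights are vectors $w\in\Z^n$ counting letters, on which $H_i=w_i-w_{i+1}$.
The simple roots are $\alpha_i=\mathbf e_i-\mathbf e_{i+1}$.
A module is {\em unitary} if it is a finite dimensional Hilbert space with $E_i^*=F_i$ and $H_i^*=H_i$.
Tensor products of unitary modules are unitary.

The irreducible $U_q(gl_n)$-module $V(\lambda)$ is unitary and has an orthonormal Gelfand--Tsetlin basis $|b\rangle$, labeled by semistandard tableaux.
For $\lambda=(s^r)$, $1\le r\le M$, it extends to the KR module $W^{r,s}(z)$.
The polarization of \cite{KMN} says that $z$ can be normalized so that $E_0^*=F_0$ for $|z|=1$.
This is an identity of rational functions of $q$, so $W^{r,s}(z)$ is unitary for every $0<q<1$.
{\em We always take $|z|=1$.}
The symmetric tensor representation $V_l=W^{1,l}(z)$ has the basis $|x\rangle$, with $x\in\N^n$ and $\sum x_i=l$, and
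\[
E_i|x\rangle=z^{\delta_{i0}}\sqrt{[x_i+1][x_{i+1}]}\;|x+\alpha_i\rangle .
\]

Let $R:W\ot W'\to W'\ot W$ be the intertwiner of two KR modules, normalized on the highest weight vectors.
It is rational in $z/z'$.
By Schur's lemma it is unitary at generic points of the unit circle, hence at all of them.

On $V_k\ot V_l$, with labels $x\ot y$ and weight $w=x+y$, put
$\mathsf A_i=(1-q^2)\,\Delta E_i\,q^{(w_i+w_{i+1}-1)/2}$.
Then $R\mathsf A_i=\mathsf A_iR$, and a direct computation gives
\begin{equation}\label{eq:A}
\mathsf A_i=S_i\,q^{y_{i+1}}\sqrt{\{x_i+1\}\{x_{i+1}\}}
+S'_i\,q^{x_i}\sqrt{\{y_i+1\}\{y_{i+1}\}} .
\end{equation}
Here $S_i$ and $S_i'$ shift $x$ and $y$ by $\alpha_i$, and carry the spectral parameters as factors when $i=0$.

Throughout, $C$ and $c$ are positive constants that may change from line to line, and $K$ stands for $C(1-q)^{-C}$.
They depend only on $M$ and, in Section \ref{sec:R}, on the fixed number of tensor factors.
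They never depend on $q$, the highest weights or the spectral parameters.

\subsection{Crystals}

Let $B_l$, $B(\lambda)$ and $B^{r,s}$ be the crystals of $V_l$, $V(\lambda)$ and $W^{r,s}$.
As in \cite{H}, $\et_i$ acts on the left factor of $b_1\ot b_2$ exactly when $\varphi_i(b_1)\ge\ve_i(b_2)$.
Reading rows from the top embeds $B(\lambda)$ in $B_{\lambda_1}\ot\cdots\ot B_{\lambda_n}$.
Every label is thus an integer vector of multiplicities, and $|\cdot|$ denotes its $\ell^1$ norm.
On $B^{r,s}=B((s^r))$ the promotion operator $\mathrm{pr}$ satisfies $\mathrm{pr}\,\et_i=\et_{i+1}\mathrm{pr}$ for all $i$ \cite{Sh}.
The combinatorial $R$ matrix $R_0$ is the isomorphism $B^{r,s}\ot B^{r',s'}\to B^{r',s'}\ot B^{r,s}$.

Put $\sigma_i(b)=(\ve_i(b),\et_i^{\max}b)$.
For a word ${\bf i}$, let $\sigma_{\bf i}(b)=({\bf a}(b),\et_{\bf i}^{\max}b)$ be the result of applying these maps successively.
It is injective.
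For an interval $J\subset\{1,\ldots,M\}$, let $\hw_J(b)$ be the weight of the highest element in the $J$-component of $b$.
That element is $\et^{\max}_{\bf j}b$, for any reduced word ${\bf j}$ of the longest element of the Weyl group of $J$.

When the highest weights vary, the labels run through the lattice points of a rational polyhedral cone.
The maps $\wt$, $\sigma_{\bf i}$ and $\hw_J$ are {\em piecewise linear} on this cone: they are built from integral linear forms by sums, $\min$ and $\max$.
This follows from the tensor product rule and the piecewise linearity of $\mathrm{pr}$ \cite{KB}.

\begin{lemma}\label{lem:pl}
A piecewise linear map $\Phi$ is Lipschitz.
If it is injective on lattice points, then also $|b-b'|\le C|\Phi(b)-\Phi(b')|$.
\end{lemma}
\begin{proof}
The first claim is clear.
Take two rational cones on which $\Phi$ is linear.
In their product the pairs with $\Phi(b)=\Phi(b')$ form a rational cone.
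It is generated by lattice points, so it lies in the diagonal.
By Hoffman's error bound for linear systems \cite{Ho}, any pair in the product is within $C|\Phi(b)-\Phi(b')|$ of this cone.
\end{proof}

\subsection{Birational $R$}

Let $X_i,Y_i$ be $n$-periodic variables, and put
\[
A_i=X_i+Y_{i+1},\quad Z_i=Y_iX_i,\quad
P_{i,s}=\sum_{k=0}^sX_i\cdots X_{i+k-1}Y_{i+k+1}\cdots Y_{i+s},
\]
with $P_{i,0}=1$, $P_{i,-1}=0$ and $P_i=P_{i,n-1}$.
From $P_{i,s}=Y_{i+1}\cdots Y_{i+s}+X_iP_{i+1,s-1}$ we get
\begin{equation}\label{eq:cont}
\begin{aligned}
P_{i,s}&=A_iP_{i+1,s-1}-Z_{i+1}P_{i+2,s-2},\\
Y_iP_i&=Y_i\cdots Y_{i+n-1}+Q_i,\qquad Q_i:=Z_iP_{i+1,n-2}.
\end{aligned}
\end{equation}
Hence $P_i$ and $Q_i$ are polynomials in the $A_j$ and $Z_j$.
No commutativity has been used.

Now let the variables commute, and let $D$ be the shift $i\mapsto i+1$.
The {\em birational $R$} is the map $(X,Y)\mapsto(Y',X')$ determined by
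\begin{equation}\label{eq:toda}
(D-X)(D-Y)=(D-Y')(D-X'),\qquad \textstyle\prod X'_i=\prod X_i .
\end{equation}
The first equation says that all $A_i$ and $Z_i$ are conserved.
By (\ref{eq:cont}) the solution is
\begin{equation}\label{eq:bir}
X_i'=Y_i+\frac{\prod X_j-\prod Y_j}{P_i}=X_i\frac{P_{i+1}}{P_i},\qquad
Y_i'=Y_i\frac{P_i}{P_{i+1}} .
\end{equation}
Replacing $(+,\times)$ by $(\min,+)$ in the subtraction-free expressions gives $R_0$ on $B_k\ot B_l$ \cite{H,Y,IKT}.

\section{Combinatorial $R$ matrix at arbitrary $q$}\label{sec:R}

The goal of this section is Theorem \ref{th:main}, which is the estimate (\ref{eq:main}).

\subsection{Operators that follow a map}

Consider a family of operators $G:\ell^2(\Omega)\to\ell^2(\Omega')$, where $\Omega,\Omega'$ are subsets of lattices of bounded dimension.
Let $\Phi:\Omega\to\Omega'$ be maps with bounded Lipschitz constants.
We say that $G$ {\em follows} $\Phi$ if
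\[
|\langle b'|G|b\rangle|\le Kq^{c|b'-\Phi(b)|}.
\]
This property is obviously stable under tensor products.

\begin{lemma}\label{lem:comp}
Let $G$ follow $\Phi$ and $G'$ follow $\Phi'$.
\begin{itemize}
\item[(1)] If the product is defined, $G'G$ follows $\Phi'\Phi$.
\item[(2)] If $\Phi=\Phi'\Psi$ and $|x-x'|\le C|\Phi'(x)-\Phi'(x')|$ for all $x,x'$, then $G'^*G$ follows $\Psi$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y$ be the intermediate label in the matrix product. We have, respectively,
\begin{align*}
|b'-\Phi'\Phi(b)|&\le|b'-\Phi'(y)|+C|y-\Phi(b)|,\\
|b'-\Psi(b)|&\le C\bigl(|y-\Phi'(b')|+|y-\Phi(b)|\bigr).
\end{align*}
Half of the decay gives the required factor.
The other half bounds the sum over $y$, since $\sum_yq^{c|y|}\le K$.
\end{proof}

\subsection{Strings}

Decompose a unitary module $V$ into strings of the $i$th copy of $U_q(sl_2)$.
Let $\Pi_{i,a}$ project onto the vectors that lie $a$ steps below the top of a string.
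Let $\Et_i$ be the partial isometry in the polar decomposition of $E_i$, and $\Ft_i=\Et_i^*$.
The map
\[
\Sigma_i:V\to\ell^2(\N)\ot V,\qquad v\mapsto\sum_a|a\rangle\ot\Et_i^a\Pi_{i,a}v
\]
is an isometry and commutes with all intertwiners.
A family of modules, with orthonormal weight bases labeled by their crystals, is called {\em tame at $i$} if $\Sigma_i$ follows $\sigma_i$.
The $V_l$ are tame at every node, because there $\Sigma_i$ equals $\sigma_i$ up to phases.

The basic estimate concerns $U_q(sl_2)$.
Take the tensor product of the strings of highest weights $m_1,m_2$, with its basis $|a_1,a_2\rangle$, $0\le a_j\le m_j$.
Let $|p;a\rangle$ be the unit vector $a$ steps below the top of the component of highest weight $m_1+m_2-2p$.
The two vectors are orthogonal unless $p+a=a_1+a_2$.
In the crystal, $a_1\ot a_2$ lies in the component $p_0=\min(a_2,m_1-a_1)$.

\begin{lemma}\label{lem:cg}
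$|\langle p;a|a_1,a_2\rangle|\le3(1-q)^{-2}q^{|p-p_0|/4}$.
\end{lemma}
The proof is in Appendix \ref{app:cg}.

\begin{proposition}\label{prop:tensor}
If $V$ and $W$ are tame at $i$, so is $V\ot W$.
\end{proposition}
\begin{proof}
For two strings, the entry of $\Sigma_i$ from $|a_1,a_2\rangle$ to $|a\rangle\ot|a_1',a_2'\rangle$ is
\[
\langle a_1',a_2'|p;0\rangle\langle p;a|a_1,a_2\rangle,\qquad p=a_1'+a_2'=a_1+a_2-a .
\]
Since $p-\min(a_2',m_1-a_1')\ge a_1'$, Lemma \ref{lem:cg} bounds it by $Kq^{(a_1'+|p-p_0|)/4}$.

Define $\Theta:\ell^2(\N^2)\ot V\ot W\to\ell^2(\N^3)\ot V\ot W$ as follows.
On the label $(a_1,a_2,b_1,b_2)$ it acts by the above matrix on $(a_1,a_2)$, where $m_j$ is the value of $H_i$ on $b_j$.
It is zero if some $a_j>m_j$.
Then $\Theta$ follows the Lipschitz map
\[
(a_1,a_2,b_1,b_2)\mapsto(a_1+a_2-p_0,\,0,\,p_0,\,b_1,b_2),\qquad p_0=\min(a_2,(m_1-a_1)_+).
\]
Decomposing $V$ and $W$ into strings shows that
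\[
(1\ot\Sigma_i^V\ot\Sigma_i^W)\,\Sigma_i^{V\ot W}=\Theta\,(\Sigma_i^V\ot\Sigma_i^W).
\]
By the tensor product rule the corresponding maps of labels obey the same identity.
The claim follows from Lemmas \ref{lem:pl} and \ref{lem:comp}.
\end{proof}

\subsection{Highest weights}

For symmetric tensors one can now go directly to Section \ref{subsec:R}.
General KR modules need one more step.
Let $\Pi^J_\nu$ project onto the sum of the irreducible $J$-components whose highest vectors have weight $\nu\in\Z^n$.

\begin{proposition}\label{prop:hw}
If $V$ is tame at all nodes of $J$, then
$\|\Pi^J_\nu|b\rangle\|\le Kq^{c|\nu-\hw_J(b)|}$.
\end{proposition}
The proof is in Appendix \ref{app:hw}.

Consider $V_{l_1}\ot\cdots\ot V_{l_m}$.
To a label $b=b_1\ot\cdots\ot b_m$ attach the highest weights of $b$ for $gl_1\subset\cdots\subset gl_n$, and the $gl_n$ highest weights of $b_1\ot\cdots\ot b_t$ for $t\le m$.
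These data determine $b$.
They form the pair of tableaux in the column insertion version of the Robinson--Schensted--Knuth correspondence.
By the branching and Pieri rules, the same data single out a unit vector $|b\rangle^{\rm GT}$ up to a phase.

\begin{theorem}\label{th:rsk}
For all $0<q<1$ and all $l_1,\ldots,l_m$, we have
$|\langle b'|b\rangle^{\rm GT}|\le Kq^{c|b-b'|}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:pl}, one of the listed highest weights differs between $b$ and $b'$ by at least $c|b-b'|$.
The vector $|b\rangle^{\rm GT}$ lies in the range of the corresponding projection.
Apply Propositions \ref{prop:tensor} and \ref{prop:hw} to $|b'\rangle$.
\end{proof}

\begin{proposition}\label{prop:tame}
In the Gelfand--Tsetlin basis, $V(\lambda)$ is tame at $1,\ldots,M$, and $W^{r,s}(z)$ is tame at every node.
\end{proposition}
\begin{proof}
Take $(l_1,\ldots,l_m)=(\lambda_1,\ldots,\lambda_n)$ in Theorem \ref{th:rsk}.
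The vectors $|b\rangle^{\rm GT}$ with $b\in B(\lambda)$ form the Gelfand--Tsetlin basis of a copy of $V(\lambda)$.
So the isometric embedding $\iota$ of $V(\lambda)$ follows the inclusion of crystals.
Since $\Sigma_i=(1\ot\iota)^*\Sigma_i\iota$, Lemma \ref{lem:comp} gives the first claim.

The character of $W^{r,s}(z)$ is invariant under rotation of the letters.
Hence it is again the irreducible module of shape $(s^r)$ for the nodes $2,\ldots,M,0$.
Let $|b\rangle'$ be its Gelfand--Tsetlin vector with tableau $\mathrm{pr}^{-1}b$ for these nodes.
By the first claim, and since $\mathrm{pr}^{\pm1}$ is Lipschitz, the module is tame at $0$ in this second basis.

The vector $|b\rangle'$ lies in the range of $\Pi^J_{\hw_J(b)}$ for $J=\emptyset,\{2\},\ldots,\{2,\ldots,M\}$, and these weights determine $b$.
None of these sets contains $0$.
The argument of Theorem \ref{th:rsk} therefore shows that the change between the two bases follows the identity map.
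By Lemma \ref{lem:comp}, tameness at $0$ passes to the first basis.
\end{proof}

In particular Proposition \ref{prop:hw} applies to $V(\lambda)\ot V(\mu)$.
At every $q$, a product of two basis vectors is concentrated on highest weights close to the one given by the Littlewood--Richardson rule.

\subsection{The $R$ matrix}\label{subsec:R}

Let $u,u'$ be the classical highest weight elements of $B^{r,s},B^{r',s'}$.
The next lemma is a form of the familiar reduction to extremal elements (cf.\ \cite{AK}).
The point is that the word is independent of $s$ and $s'$.

\begin{lemma}\label{lem:word}
There is a word ${\bf i}$, depending only on $M$ and $r$, such that $\et^{\max}_{\bf i}b=u\ot u'$ for all $b\in B^{r,s}\ot B^{r',s'}$.
\end{lemma}
\begin{proof}
On a tensor product, $\et_i^{\max}$ always acts on the first factor as $\et_i^{\max}$.
It does the same on the second factor if $\varphi_i$ of the first vanishes.
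A reduced word ${\bf j}$ of the longest element of $S_n$ brings the first factor to $u$.

The extremal elements of $B^{r,s}$ correspond to $r$-subsets of $\Z/n\Z$, and $u$ corresponds to $\{1,\ldots,r\}$.
On them $\et_i^{\max}$ replaces $i+1$ by $i$ whenever possible.
By $r^2$ such steps we shift this block $r$ places to the left, reaching the lowest weight element.
Now apply ${\bf j}$ again.
Before each step the first factor is extremal with $H_i\le0$, so its $\varphi_i$ is zero.
Thus both factors are brought to their highest weight elements.
\end{proof}

\begin{theorem}\label{th:main}
There are $C,c>0$, depending only on $M$, such that for all $0<q<1$, all $r,s,r',s'$ and $|z|=|z'|=1$, the $R$ matrix on $W^{r,s}(z)\ot W^{r',s'}(z')$ satisfies
\[
|\langle b'|R|b\rangle|\le C(1-q)^{-C}q^{c|b'-R_0(b)|}.
\]
\end{theorem}
\begin{proof}
Let $\Sigma_{\bf i}$ be the product of the $\Sigma_i$ along the word of Lemma \ref{lem:word}.
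By Propositions \ref{prop:tensor} and \ref{prop:tame} it follows $\sigma_{\bf i}$, for either order of the two factors.
As it is an isometry commuting with intertwiners,
\[
R=\Sigma_{\bf i}^*\,(1\ot R)\,\Sigma_{\bf i}.
\]
Moreover $\sigma_{\bf i}(b)=({\bf a}(b),u\ot u')$ and $\sigma_{\bf i}(R_0(b))=({\bf a}(b),u'\ot u)$.

The entries of $R$ are bounded by 1, and $\langle b_2|R|b_1\rangle=0$ unless $\wt\,b_1=\wt\,b_2$.
Each factor of $b_2$ is obtained from its highest weight element by applying $\ft_1,\ldots,\ft_M$.
Every application lowers the weight by a simple root and moves the label by 2.
Hence, for a nonzero entry,
\[
|b_2-u'\ot u|\le C|\wt\,b_2-\wt(u'\ot u)|\le C|b_1-u\ot u'| .
\]
Summing over $b_1$ as in Lemma \ref{lem:comp}, we find that $(1\ot R)\Sigma_{\bf i}$ follows $\sigma_{\bf i}R_0$.
Lemmas \ref{lem:pl} and \ref{lem:comp}(2) finish the proof.
\end{proof}

\section{Automaton as a large scale limit}\label{sec:auto}

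Take $L$ boxes and $T$ carriers, of capacities $\theta_1,\ldots,\theta_L$ and $\kappa_1,\ldots,\kappa_T$, with any spectral parameters on the unit circle.
Moving all carriers through all boxes by $LT$ matrices $R$ gives a unitary operator
\[
U:\ V_{\kappa_T}\ot\cdots\ot V_{\kappa_1}\ot V_{\theta_1}\ot\cdots\ot V_{\theta_L}
\longrightarrow
V_{\theta_1}\ot\cdots\ot V_{\theta_L}\ot V_{\kappa_T}\ot\cdots\ot V_{\kappa_1}.
\]
Its entries are the partition functions of the vertex model with fixed boundaries.
Let $U_0$ be the same product of the maps $R_0$.
When the carriers enter empty, $U_0$ is the evolution of the $A^{(1)}_M$ automaton of \cite{H} for $T$ steps.
We write $\Pi_\Omega$ for the projection onto a set $\Omega$ of labels.

Fix a metric $d$ on labels.
We say that $G$ {\em shadows $\Phi$ within $(\rho,\delta)$} if it differs by at most $\delta$ in norm from an operator whose entry from $b$ to $b'$ vanishes unless $d(b',\Phi(b))\le\rho$.
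In that case $\|\Pi_{\Omega'}G\Pi_\Omega\|\le\delta$ whenever $d(\Omega',\Phi(\Omega))>\rho$.

Suppose $k$ contractions shadow $\Phi_1,\ldots,\Phi_k$ within $(\rho,\delta)$.
Then their product shadows $\Phi_k\cdots\Phi_1$ within
\begin{equation}\label{eq:prod}
(k\lambda\rho,\ 2k\delta),
\end{equation}
where $\lambda$ is a common Lipschitz constant of the maps $\Phi_k\cdots\Phi_{j+1}$, $1\le j\le k$.
Indeed the displacements telescope.
The error in norm is at most $(1+\delta)^k-1$, and can always be taken at most 1.

\subsection{Large capacities}

Multiplying the Lipschitz constants of the vertices would give an exponentially large $\lambda$.
Integrability gives a linear one.

\begin{lemma}\label{lem:lip}
Any product $\Phi$ of maps $R_0$ on $B_{l_1}\ot\cdots\ot B_{l_m}$ satisfies
$|\Phi(b)-\Phi(b')|_\infty\le Cm|b-b'|$.
\end{lemma}
\begin{proof}
We bound the degree of the birational map by the usual Casorati determinants.
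Let ${\mathcal L}=(D-X^{(1)})\cdots(D-X^{(m)})$ and $\zeta_j=\prod_iX^{(j)}_i$, over the field of rational functions.
On the $n$-dimensional space of sequences with $\psi_{i+n}=\zeta_j\psi_i$, the $j$th factor has a one dimensional kernel and the others are invertible.
So the kernel of ${\mathcal L}$ there is spanned by a nonzero column $\psi^{(j)}$ of the adjugate matrix.
For $1\le i\le n+m+1$, the polynomial $\psi^{(j)}_i$ has degree at most $Cm$ in each $X^{(j)}_a$ and at most $n$ in each other variable.
Hence, for $I\subset\{1,\ldots,m\}$ and $1\le i\le n+1$,
\[
\tau_I(i)=\det\bigl(\psi^{(j)}_{i+a}\bigr)_{j\in I,\ 0\le a<|I|}
\]
has degree at most $Cm$ in each variable.

By (\ref{eq:toda}), a product of birational $R$'s refactorizes ${\mathcal L}$ and permutes the $\zeta_j$.
Let the last $k$ new factors carry the $\zeta_j$ with $j\in I$.
The kernel of their product is spanned by these $\psi^{(j)}$, so its constant term is $(-1)^k\tau_I(i+1)/\tau_I(i)$.
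Dividing two consecutive constant terms, we write each new variable as $f/g$, where $f,g$ have degree at most $Cm$ in each variable.

For a polynomial $f$ let $v_f(x)$ be the minimum of $\alpha\cdot x$ over its exponents $\alpha$.
Since $v_{fg}=v_f+v_g$, the tropicalization of a subtraction-free function equals $v_f-v_g$ for any expression $f/g$ of it.
Both terms are $Cm$-Lipschitz for the $\ell^1$ norm.
\end{proof}

\begin{theorem}\label{th:lattice}
Let $d$ be the $\ell^\infty$ distance.
For all $q$, all capacities and all sets $\Omega,\Omega'$,
\[
\|\Pi_{\Omega'}U\Pi_\Omega\|\le LT\,C(1-q)^{-C}\,
q^{\,c\,d(\Omega',U_0(\Omega))/(LT(L+T))}.
\]
\end{theorem}
\begin{proof}
Delete from $R$ the entries with $|b'-R_0(b)|>\rho$.
As $R_0$ is a bijection, Theorem \ref{th:main} bounds both the row sums and the column sums of the deleted part by $Kq^{c\rho}$.
So $R$ shadows $R_0$ within $(\rho,Kq^{c\rho})$ in the $\ell^1$ norm.
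By Lemma \ref{lem:lip}, (\ref{eq:prod}) holds with $k=LT$ and $\lambda=C(L+T)$ when the final displacement is measured by $d$.
Choose $\rho$ with $2k\lambda\rho=d(\Omega',U_0(\Omega))$.
\end{proof}

\begin{example}\label{ex:scale}
Take any trajectory of the automaton, and multiply all capacities and multiplicities by $N$.
Since $R_0$ is homogeneous, the result is again a trajectory.
Apply $U$ to its initial state and measure the labels.
As $(1-q)^{-1}\le1+\ve$, the outcome divided by $N$ converges in probability to the final state of the original trajectory whenever
\begin{equation}\label{eq:regime}
\frac{N}{\ve\log(2+\ve)}\longrightarrow\infty .
\end{equation}
The case $N=1$, $q\to0$ is the crystal limit.
The case of fixed $q$ and $N\to\infty$ shows that the soliton scattering found in \cite{H} takes place at every $q$.
At fixed $q$ the error remains $o(N)$ even if $L$ and $T$ grow like $N^\gamma$ with $\gamma<1/3$.
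\end{example}

\subsection{Boxes of capacity one}

For a long row of small boxes the appropriate metric compares cumulative numbers of letters:
\[
d_h(b,b')=\max_k\Bigl|\sum_{j\le k}(b_j-b'_j)\Bigr| .
\]

\begin{lemma}\label{lem:chain}
On $V_{l_1}\ot\cdots\ot V_{l_m}$, $m\ge2$, the operator $\Et_i^k$ shadows
$b\mapsto\et_i^{\min(k,\ve_i(b))}b$ within $(C\rho\log^3m,\ mKq^{c\rho})$ in the metric $d_h$, for every $\rho\ge0$.
This map is $C$-Lipschitz in $(k,b)$.
The same holds for $\Ft_i^k$ and $\ft_i^{\min(k,\varphi_i(b))}$.
\end{lemma}
The proof is in Appendix \ref{app:chain}.

\begin{theorem}\label{th:one}
Fix $T_0$.
Let all $\theta_j=1$, $L\ge2$, $T\le T_0$ and all $\kappa_t\ge L/T_0$.
Then, with constants depending only on $M$ and $T_0$,
\[
\|\Pi_{\Omega'}U\Pi_\Omega\|\le L\,C(1-q)^{-C}\,q^{\,c\,d_h(\Omega',U_0(\Omega))/\log^3L}.
\]
\end{theorem}
\begin{proof}
We use crystal operators to fill the carrier with all letters, an idea that appears at $q=0$ in \cite{HKT}.
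By Theorem \ref{th:lattice} we may assume that $L$, and hence every $\kappa_t$, is large.

First consider $R$ on a weight space of $V_\kappa\ot V_1$ with all $w_i>e\ge1$.
Let $y$ and $y'$ be the incoming and outgoing boxes.
By (\ref{eq:A}), $\mathsf A_i^*\mathsf A_i$ equals $q^{2y_{i+1}}+O(q^e)$ before the vertex and $q^{2y'_i}+O(q^e)$ after it.
It commutes with $R$, so the entries of $R$ are at most $Kq^e$ unless $y'_i=y_{i+1}$ for all $i$.
This is also the rule for $R_0$ on this weight space, by conservation of $\min(x_i,y_{i+1})$.
The space has dimension $n$, so $R$ shadows $R_0$ on it within $(0,Kq^e)$.

Next let $G$ move a carrier of capacity $\kappa$ through $\ell\le c_0\kappa$ boxes, where $c_0$ is a small constant.
Restrict $G$ to the space of total weight $w$.
Apply $\Et_i^k$ if $w_i<w_{i+1}$ and $\Ft_i^k$ otherwise, with $k=\lfloor|w_i-w_{i+1}|/2\rfloor$.
This moves toward the middle of every string, so it is isometric.
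It replaces $w_i,w_{i+1}$ by their mean, up to rounding.
Doing this for $i=1,\ldots,M$ and then $i=M,\ldots,1$ gives an isometry $\Xi$ into a weight space $\bar w$ with all $\bar w_i\ge\kappa/(n4^M)-C$.
As $G$ is an intertwiner,
\[
G=\Xi^*\,G|_{\bar w}\,\Xi .
\]

For small $c_0$ the first step applies to every vertex of $G|_{\bar w}$, with $e\ge c\kappa$.
So $G|_{\bar w}$ shadows, within $(0,\ell Kq^{c\kappa})$, the map that shifts the letter in each box.
That map is Lipschitz for $d_h$.
The same factorization holds for the crystal map $G_0$ corresponding to $G$, with exponents $k$ that are Lipschitz in $w$.
By Lemma \ref{lem:chain} and (\ref{eq:prod}), $G_0$ is $C$-Lipschitz, and $G$ shadows $G_0$ within $(C\rho\log^3L,\ LKq^{c\rho})$ for $\rho\le L$.

The operator $U$ is a product of a bounded number of such $G$, so (\ref{eq:prod}) gives the same statement for $U$ and $U_0$.
The range $\rho\le L$ suffices, since no entry of $U$ has displacement greater than $CL$.
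\end{proof}

\begin{example}
Take a collision of solitons in the box-ball system with boxes of capacity one.
Repeat each letter $N$ times and multiply the capacities of the carriers by $N$.
At any fixed $q$, the vertex model reproduces the collision with an error $O(\log^4N)$ in the cumulative numbers of balls, with probability tending to one.
\end{example}

\section{Discrete KP equation in the vertex model}\label{sec:kp}

We first recall how the ndKP equation gives the birational $R$.
Let a bar and a hat denote the shifts in time and in space.
The equation of \cite[Section 4]{H} is
\[
(\beta-c_{j+1})\tau_j\hat{\bar\tau}_{j+1}-(\alpha-c_{j+1})\hat{\bar\tau}_j\tau_{j+1}
+(\alpha-\beta)\hat\tau_j\bar\tau_{j+1}=0 .
\]
Here $\tau_j$ and $c_j$ are $n$-periodic in $j$, while $\alpha$ depends only on time and $\beta$ only on space.
For $i=1-j$ put
\[
X_i=(\alpha-c_{j+1})\frac{\bar\tau_j\tau_{j+1}}{\tau_j\bar\tau_{j+1}},\qquad
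Y_i=(\beta-c_{j+1})\frac{\tau_j\hat\tau_{j+1}}{\hat\tau_j\tau_{j+1}},
\]
and $X'=\hat X$, $Y'=\bar Y$.
Up to the prefactors, these are the reciprocals of the variables $V$ and $U$ that are ultradiscretized in \cite{H}.
The equation gives
\[
X'_i-Y_i=(\alpha-\beta)\frac{\hat\tau_{j+1}\bar\tau_{j+1}}{\tau_{j+1}\hat{\bar\tau}_{j+1}}=X_{i-1}-Y'_{i-1}.
\]
Also $X_iY_i=X_i'Y_i'$ and $\prod X'_i=\prod X_i$.
So these variables evolve by (\ref{eq:toda}).

Now let $q\to1$, with all spectral parameters equal to 1.
Choose integers $\Lambda$ with $\Lambda/(\ve\log\ve)\to\infty$.
They play the role of a background, since $R_0$ commutes with adding $\Lambda$ to all multiplicities.
A sequence of unit vectors $\psi\in V_{l_1}\ot\cdots\ot V_{l_m}$, with $m$ fixed, is a {\em wave packet at} $(X^{(j)}_i)\in{\mathbb R}_{>0}^{nm}$ if
\begin{itemize}
\item[(1)] $e^{-(x^{(j)}_i-\Lambda)/\ve}\to X^{(j)}_i$ in probability in the state $\psi$;
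\item[(2)] shifting any label $x^{(j)}$ by any $\alpha_i$ changes $\psi$ by $o(1)$ in norm.
\end{itemize}
A constant vector on a cube of side $\sqrt\ve$ is an example, so wave packets exist at every point.
Note that (1) is the substitution used in ultradiscretization.

\begin{theorem}\label{th:kp}
Fix $L$ and $T$.
If $\psi$ is a wave packet at $X$, then $U\psi$ is a wave packet at the image of $X$ under the corresponding product of birational $R$'s.
\end{theorem}
\begin{proof}
It suffices to treat one vertex $V_k\ot V_l$, the other factors being spectators.
On $\ell^2$ of the lattice $\sum x_i=k$, $\sum y_i=l$, define the normal operators
\[
\cX_i=S'_i\,q^{x_i-\Lambda},\qquad \cY_i=S_{i-1}\,q^{y_i-\Lambda}.
\]
We use the same symbols after the vertex, with $x$ always the left label.
They satisfy
\[
\cX_i\cY_i=q^{-2}\cY_i\cX_i,\qquad \cX_i\cY_{i+1}=q^2\cY_{i+1}\cX_i,
\]
and all other pairs commute.
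Quantum tori of this kind are well known \cite{FV,ILP}.
Put $\zeta=q^{k-n\Lambda}$ and $\zeta'=q^{l-n\Lambda}$.
Then $\prod\cY_i$ equals $\zeta'$ before the vertex and $\zeta$ after it, and conversely for $\prod\cX_i$.

Form $A_i,Z_i,P_i,Q_i$ from these operators.
We have
\[
\begin{array}{ll}
[A_{i-1},A_i]=(1-q^{-2})Z_i&(n\ge3),\\[2pt]
A_{i-1}A_i=\zeta+\zeta'+Z_i+q^{-2}Z_{i-1}\quad&(n=2).
\end{array}
\]
In both cases we can solve for the $Z_i$.
By (\ref{eq:cont}), $P_i$ and $Q_i$ are polynomials in the $A_j$, with coefficients bounded by $K$.
The polynomials are the same before and after the vertex.

Let $\Pi$ project onto the labels with all coordinates within $\eta\Lambda$ of $\Lambda$, where $\eta>0$ is a small constant.
Near this window $\cX_i$ and $\cY_i$ are $O(q^{-\eta\Lambda})$, and the square roots in (\ref{eq:A}) are $1+O(q^{2(1-\eta)\Lambda})$.
So in the following products we may replace $A_j$ by $q^{-\Lambda}\mathsf A_j$, which commutes with $R$.
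For small $\eta$ the error in norm is at most $Kq^\Lambda=o(1)$.
Writing $\approx$ for equality up to such errors, (\ref{eq:cont}) gives
\begin{align*}
\Pi\,\cY_iRP_i\,\Pi&\approx\Pi\,\cY_iP_iR\,\Pi=\Pi(\zeta+Q_i)R\,\Pi
\approx\Pi R\,(\cY_iP_i+\zeta-\zeta')\,\Pi,\\
\Pi\,A_{i-1}RP_i\,\Pi&\approx\Pi RA_{i-1}P_i\,\Pi .
\end{align*}
These are operator forms of (\ref{eq:bir}).

Let $\psi$ be a wave packet at $(X,Y)$.
Changing it by $o(1)$, we may assume that the convergence in (1) is uniform on its support.
Then any fixed polynomial in $\cX,\cY$ acts on $\psi$ as its value at $(X,Y)$, up to $o(1)$.
Since $P_i(X,Y)>0$, the vector $\chi=RP_i\psi/P_i(X,Y)$ equals $R\psi+o(1)$.
The two relations above and (\ref{eq:bir}) give
\[
\Pi\,\cY_i\chi=X'_i\,\Pi\chi+o(1),\qquad
\Pi\,\cX_{i-1}\chi=Y'_{i-1}\,\Pi\chi+o(1).
\]

The map $R_0$ sends the support of $\psi$ to labels within $O(\ve)$ of $\Lambda$.
By Theorem \ref{th:lattice}, $\chi$ therefore lies in the window of half the size, up to $o(1)$.
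Write $\Pi\,\cY_i=\cY_i\Pi'$, with $\Pi'$ the projection onto a shifted window.
Then $\chi'=\Pi'\chi$ satisfies $\chi'=R\psi+o(1)$ and $\|(\cY_i-X_i')\chi'\|\to0$.
The operator $\cY_i$ is normal and $X'_i>0$.
By the spectral theorem, its modulus concentrates at $X'_i$ and its phase $S_{i-1}$ concentrates at 1.
The same argument applies to $\cX_{i-1}$.
Together these are (1) and (2) for $R\psi$ at $(Y',X')$.
\end{proof}

Since (\ref{eq:bir}) differs from its tropicalization, deviations of order $\ve$ from the automaton really occur.
The scale $\ve\log(2+\ve)$ in (\ref{eq:regime}) is therefore optimal up to the logarithm.

\section{Summary}\label{sec:sum}

We have bounded the $R$ matrices of all KR modules of type $A^{(1)}_M$ in terms of the combinatorial $R$ matrix, uniformly in the modules and for all $0<q<1$.
The automaton is thereby the large scale limit of the vertex model at each $q$, both for large boxes and for boxes of capacity one.
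On the scale $\ve=1/\log q^{-1}$ the same model carries the ndKP equation.
This explains why the two constructions of \cite{H} lead to one automaton.

We have not treated the range $\ve\ll N\lesssim\ve\log\ve$, nor an unbounded number of steps in Theorem \ref{th:one}.
We do not claim that the exponent $1/3$ is optimal.
For other affine types Proposition \ref{prop:tensor} holds unchanged, but the tameness of the KR modules remains to be proved.

\appendix

\section{Proof of Lemma \ref{lem:cg}}\label{app:cg}

Put $s=a_1+a_2$.
The unitary map $|a_1,a_2\rangle\mapsto|m_2-a_2,m_1-a_1\rangle$ to the product in the opposite order exchanges $\Delta E$ and $\Delta F$.
It preserves $p$ and $p_0$, and exchanges the cases $s\le m_1$ and $s\ge m_1$.
So we may assume $d:=m_1-s\ge0$, in which case $p_0=a_2$.

Let $\omega=q^{(1-m_1-m_2)/2}/(1-q^2)$ and $E=\omega^{-1}\Delta E$.
Then
\[
E|s-k,k\rangle=\alpha_k|s-k-1,k\rangle+\beta_k|s-k,k-1\rangle,
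\]
\[
\alpha_k=q^k\sqrt{\{s-k\}\{d+k+1\}},\qquad
\beta_k=q^{d+k}\sqrt{\{k\}\{m_2-k+1\}} .
\]
The vector $\psi=|p;a\rangle=\sum\psi_k|s-k,k\rangle$ is an eigenvector of $E^*E$, and
\[
\|E\psi\|=q^p\sqrt{\{a\}\{m_1+m_2-2p-a+1\}}\le q^p .
\]
We must estimate $\psi_{p_0}$.

Suppose $p<p_0$.
Then $a\ge1$, so $\|E\psi\|\ge q^p(1-q^2)$.
The eigenvalue equation gives
\[
|\psi_{p_0}|\le\frac{\|E|s-p_0,p_0\rangle\|}{\|E\psi\|}\le\frac{\sqrt2\,q^{p_0-p}}{1-q^2}.
\]

Suppose $r=p-p_0\ge0$.
If $q^r>1-q$, the asserted bound exceeds 1, so assume $q^r\le1-q$.
Let $p_0\le k\le p_0+r/2$.
As $p\le\min(s,m_2)$, both $k$ and $k+1$ are admissible indices, and $s-k\ge r/2$.
Therefore
\[
\alpha_k\ge q^k(1-q^2),\qquad
\frac{\beta_{k+1}}{\alpha_k}\le\frac{q}{\sqrt{\{s-k\}}}\le\frac q{\sqrt{1-q^r}}\le q^{1/2}.
\]
From $|\alpha_k\psi_k+\beta_{k+1}\psi_{k+1}|\le q^p$ we obtain
\[
|\psi_k|\le q^{1/2}|\psi_{k+1}|+\frac{q^{r/2}}{1-q^2}.
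\]
There are at least $r/2$ such $k$.
Iterating, and using $|\psi_k|\le1$ at the end, gives
\[
|\psi_{p_0}|\le q^{r/4}+\frac{q^{r/2}}{(1-q^2)(1-q^{1/2})}\le\frac{3q^{r/4}}{(1-q)^2}.
\]
\hfill$\square$

\section{Proof of Proposition \ref{prop:hw}}\label{app:hw}

Let ${\bf j}=(j_1,\ldots,j_g)$ be a reduced word of the longest element for $J$.
Define
\[
\Gamma_iv=\sum_{a,a'\ge0}q^{a'}\,|a,a'\rangle\ot\Ft_i^{a'}\Et_i^a\Pi_{i,a}v,
\]
and let $\Gamma$ apply $\Gamma_{j_1},\ldots,\Gamma_{j_g}$ in this order.
We bound the part of $\Gamma|b\rangle$ of weight $\nu$ from both sides.

{\em Upper bound.}
The entry of $\Gamma_i$ from $b$ to $(a,a',b')$ is
\[
q^{a'}\sum_y\overline{\langle a',y|\Sigma_i|b'\rangle}\,\langle a,y|\Sigma_i|b\rangle .
\]
Lemma \ref{lem:pl} gives $|b'-\et_i^{\max}b'|\le C\ve_i(b')$, so
\[
|b'-\et_i^{\max}b|\le C\bigl(a'+|(a',y)-\sigma_i(b')|+|(a,y)-\sigma_i(b)|\bigr).
\]
By tameness, $\Gamma_i$ follows $b\mapsto(\ve_i(b),0,\et_i^{\max}b)$.
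By Lemma \ref{lem:comp}, the part of $\Gamma|b\rangle$ of weight $\nu$ has norm at most $Kq^{c|\nu-\hw_J(b)|}$.

{\em Lower bound.}
The operator $\Gamma$ acts separately on the irreducible $J$-components.
It therefore suffices to show
\begin{equation}\label{eq:lower}
\|(1\ot\langle v_\nu|)\Gamma v\|^2\ge(1-q^2)^g
\end{equation}
for a unit weight vector $v$ of an irreducible module with unit highest vector $v_\nu$.
Indeed the part of $\Gamma|b\rangle$ of weight $\nu$ then has norm at least $(1-q^2)^{g/2}\|\Pi^J_\nu|b\rangle\|$, and the proposition follows.

Let $h$ be the Haar state of the compact quantum group of $J$, and $h_i$ that of its $i$th subgroup $SU_q(2)$.
Let $t=\langle v|\cdot|v_\nu\rangle$ be the matrix coefficient.
Let $d_1,\ldots,d_g\ge1$ be the heights of the positive roots, and $2\varrho$ the sum of these roots.
The Schur orthogonality relations and Weyl's formula give
\begin{equation}\label{eq:schur}
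h(tt^*)=\frac{q^{-(2\varrho,\nu)}}{\dim_qV(\nu)}\ge\prod_k\{d_k\}.
\end{equation}
By the same relations for $SU_q(2)$, averaging with $h_i$ replaces the position in a string of highest weight $\ell$ by a random position $a'$.
The probability of $a'$ is $q^{2a'}/(1+q^2+\cdots+q^{2\ell})$, which is at most $q^{2a'}$.
For a weight vector the old position $a$ determines $\ell$.
Hence the convolution $h'=h_{j_1}*\cdots*h_{j_g}$ satisfies
\begin{equation}\label{eq:conv}
h'(tt^*)\le\|(1\ot\langle v_\nu|)\Gamma v\|^2 .
\end{equation}

We compare $h$ with $h'$ by a formula of Reshetikhin and Yakimov \cite[Theorem 5.2 and Proposition 4.3]{RY}, whose $q$ is our $q^{-1}$.
Let $\pi=\pi_{j_1}\ot\cdots\ot\pi_{j_g}$ be the Soibelman representation on $\ell^2(\N^g)$.
For a suitable order of the $d_k$, the formula reads
\[
h(tt^*)=\sum_{{\bf m}\in\N^g}\prod_k\{d_k\}\,q^{2d_km_k}\;\langle{\bf m}|\pi(tt^*)|{\bf m}\rangle .
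\]
The integration over the maximal torus in \cite{RY} drops out, because $v$ and $v_\nu$ are weight vectors.
The rank one case of the formula shows that $h'(tt^*)$ is the same sum with every $d_k$ replaced by 1.
All terms are nonnegative, so
\[
h(tt^*)\le\prod_k\frac{\{d_k\}}{1-q^2}\;h'(tt^*).
\]
With (\ref{eq:schur}) and (\ref{eq:conv}) this proves (\ref{eq:lower}).
\hfill$\square$

\section{Proof of Lemma \ref{lem:chain}}\label{app:chain}

Put
\[
\eta_j=\ve_i(b_1\ot\cdots\ot b_j)=\max_{j'\le j}\bigl(\ve_i(b_{j'})-H_i(b_1\ot\cdots\ot b_{j'-1})\bigr).
\]
It is $C$-Lipschitz for $d_h$.
For $k\le\eta_m$, the operator $\et_i^k$ raises the weight of the first $j$ factors by $(k-\eta_m+\eta_j)_+\alpha_i$.
This gives the Lipschitz property, and the mirror formula gives it for $\ft_i$.

Group the factors along a binary tree of depth at most $C\log m$.
At each inner vertex $v$, with children $v',v''$, apply the Clebsch--Gordan transformation of the $i$th $U_q(sl_2)$.
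It turns the positions $(a_{v'},a_{v''})$ in strings of highest weights $\ell_{v'},\ell_{v''}$ into $(p_v,a_v)$, where $\ell_v=\ell_{v'}+\ell_{v''}-2p_v$.
The operator $\Et_i^k$ is obtained by applying these transformations, lowering $a$ at the root by $k$, and undoing them.

Delete from each transformation the entries with $|p-p_0|>\rho$.
By Lemma \ref{lem:cg} each changes by at most $Kq^{c\rho}$ in norm, so the total error is at most $mKq^{c\rho}$.
A remaining nonzero entry from $b$ to $\tilde b$ yields two systems of positions $a_v,\tilde a_v$ with common $\ell_v,p_v$.
At the root $\tilde a=a-k\ge0$.
Write $\doteq$ for equality up to $\rho$.
The condition $p\doteq p_0$ gives
\begin{align*}
a_v&\doteq\max(a_{v'},\,a_{v''}-H_{v'}),\\
\tilde a_{v'}&\doteq\min(\tilde a_v,\,\ell_{v'}-p_v),\qquad
\tilde a_{v''}\doteq\max(p_v,\,\tilde a_v-\ell_{v'}+2p_v).
\end{align*}
Here $H_v=\ell_v-2a_v$ is the value of $H_i$ on the part of $b$ below $v$.
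In the crystal the same relations hold exactly, and $\et_i$ preserves all $\ell_v,p_v$.

Going up the tree, the first relation shows that $a_v$, and hence $\ell_v$ and $p_v$, are within $C\rho\log m$ of their crystal values for $b$.
In particular $\tilde a$ at the root is within $C\rho\log m$ of $(\ve_i(b)-k)_+$.
The other two relations are 1-Lipschitz in $\tilde a_v$, so each level on the way down adds an error $C\rho\log m$.
Thus every $\tilde a_v$ is within $C\rho\log^2m$ of its value for $\et_i^{\min(k,\ve_i(b))}b$.

The weights of $\tilde b$ and $b$ below $v$ differ by $(a_v-\tilde a_v)\alpha_i$.
Any initial segment of the factors is a union of at most $C\log m$ such parts.
This gives the bound $C\rho\log^3m$.
For $\Ft_i^k$ one raises $a$ at the root instead.
\hfill$\square$

\begin{thebibliography}{ABGL}
\bibitem[AK]{AK} T. Akasaka and M. Kashiwara, Finite-dimensional representations of quantum affine algebras, Publ. RIMS {\bf 33} (1997) 839--867.
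\bibitem[ABGL]{ABGL} A. Alekseev, A. Berenstein, A. Gurenkova and Y. Li, Multiple Horn problems for planar networks and invertible matrices, arXiv:2503.05277.
\bibitem[APS]{APS} A. Alekseev, M. Podkopaeva and A. Szenes, A symplectic proof of the Horn inequalities, arXiv:1410.3149.
\bibitem[BS]{BS} V. V. Bazhanov and S. M. Sergeev, Yang--Baxter maps, discrete integrable equations and quantum groups, arXiv:1501.06984.
\bibitem[BGN]{BGN} S. Bhattacharjee, O. Giselsson and S. Neshveyev, Cartan subproduct systems, arXiv:2512.17690.
\bibitem[CC]{CC} F. Chapon and R. Chhaibi, Quantum $SL_2$, infinite curvature and Pitman's $2M-X$ theorem, arXiv:1904.00894.
\bibitem[DJM]{DJM} E. Date, M. Jimbo and T. Miwa, Representations of $U_q(gl(n,{\mathbb C}))$ at $q=0$ and the Robinson--Schensted correspondence, in {\em Physics and Mathematics of Strings}, World Scientific (1990) 185--211.
\bibitem[FV]{FV} L. D. Faddeev and A. Yu. Volkov, Hirota equation as an example of an integrable symplectic map, Lett. Math. Phys. {\bf 32} (1994) 125--135.
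\bibitem[H]{H} G. Hatayama, K. Hikami, R. Inoue, A. Kuniba, T. Takagi and T. Tokihiro, The $A^{(1)}_M$ automata related to crystals of symmetric tensors, J. Math. Phys. {\bf 42} (2001) 274--308.
\bibitem[HKT]{HKT} G. Hatayama, A. Kuniba and T. Takagi, Factorization of combinatorial $R$ matrices and associated cellular automata, J. Stat. Phys. {\bf 102} (2001) 843--863.
\bibitem[Ho]{Ho} A. J. Hoffman, On approximate solutions of systems of linear inequalities, J. Res. Nat. Bur. Standards {\bf 49} (1952) 263--265.
\bibitem[IKT]{IKT} R. Inoue, A. Kuniba and T. Takagi, Integrable structure of box-ball systems: crystal, Bethe ansatz, ultradiscretization and tropical geometry, J. Phys. A {\bf 45} (2012) 073001.
\bibitem[ILP]{ILP} R. Inoue, T. Lam and P. Pylyavskyy, On the cluster nature and quantization of geometric $R$-matrices, arXiv:1607.00722.
\bibitem[KMN]{KMN} S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima and A. Nakayashiki, Perfect crystals of quantum affine Lie algebras, Duke Math. J. {\bf 68} (1992) 499--607.
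\bibitem[K]{K} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. {\bf 63} (1991) 465--516.
\bibitem[KB]{KB} A. N. Kirillov and A. D. Berenstein, Groups generated by involutions, Gelfand--Tsetlin patterns, and combinatorics of Young tableaux, St. Petersburg Math. J. {\bf 7} (1996) 77--127.
\bibitem[KSY]{KSY} A. Kuniba, R. Sakamoto and Y. Yamada, Tau functions in combinatorial Bethe ansatz, Nucl. Phys. B {\bf 786} (2007) 207--266.
\bibitem[RY]{RY} N. Reshetikhin and M. Yakimov, Quantum invariant measures, Commun. Math. Phys. {\bf 224} (2001) 399--426, arXiv:math/0101048.
\bibitem[Sh]{Sh} M. Shimozono, Affine type A crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties, J. Algebraic Combin. {\bf 15} (2002) 151--187.
\bibitem[TS]{TS} D. Takahashi and J. Satsuma, A soliton cellular automaton, J. Phys. Soc. Jpn. {\bf 59} (1990) 3514--3519.
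\bibitem[TTMS]{TTMS} T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma, From soliton equations to integrable cellular automata through a limiting procedure, Phys. Rev. Lett. {\bf 76} (1996) 3247--3250.
\bibitem[Y]{Y} Y. Yamada, A birational representation of Weyl group, combinatorial $R$-matrix and discrete Toda equation, in {\em Physics and Combinatorics 2000}, World Scientific (2001) 305--319.
\end{thebibliography}

\end{document}
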